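# Axiomatising Real Algebra in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Tarski showed that the elementary algebra of the classical real numbers is axiomatised by real closed fields and is decidable. We settle the corresponding questions for coherent sentences about the constructive real numbers.

Homotopy type theory proves such a sentence about its higher inductive Cauchy reals exactly when the sentence follows from the axioms of local real closed rings. The same holds for the Dedekind reals, so the theory proposed by Lombardi and Mahboubi for real algebra without choice is complete. It is also undecidable, already for one polynomial equation with three parameters.

Countable or dependent choice adds exactly one axiom, which picks from two numbers one whose absolute value is nearly the larger. The resulting theory is decidable. It is also the theory, without any choice, of the quotient of Cauchy sequences.

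## 1 Introduction

Without countable choice the real numbers come in several versions. The quotient $\mathbb R_q$ of Cauchy sequences of rationals need not be Cauchy complete (Lubarsky 2007). The Univalent Foundations Program (2013) repairs this with a higher inductive-inductive type $\mathbb R_c$, whose structure of Archimedean ordered field was formalised by Gilbert (2017). The Dedekind reals $\mathbb R_d$ contain both.

The ordered field axioms are only a part of the algebra of real numbers. Classically, Tarski's theorem supplies the rest. Lombardi and Mahboubi (2024) ask for its constructive counterpart: the strongest coherent theory satisfied by the reals without excluded middle or dependent choice. They propose the theory of local real closed rings, but consider a proof that nothing is missing to be out of reach (their Remark C.5.1).

We determine this theory for each version of the reals, taking provability in homotopy type theory as the criterion. Write LRC for the theory of local real closed rings, and Piv for the *pivot axiom*
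$$\forall u\,v,\ \exists w,\quad (w-u)(w-v)=0\ \wedge\ u^2+v^2\le 3w^2 .$$
Theorems 3.5, 5.2 and 5.3 give the following answers.

| Reals | Choice assumed | Provable coherent sentences | Decidable |
|---|---|---|---|
| $\mathbb R_c$ or $\mathbb R_d$ | none | those of LRC | no |
| $\mathbb R_q$ | none | those of LRC + Piv | yes |
| any of the three | countable or dependent | those of LRC + Piv | yes |

Thus limits, transcendental functions and univalence prove no coherent algebraic fact beyond LRC. Every use of dependent choice in the proof of such a fact can be replaced by finitely many pivots, and no algorithm tells whether it can be removed altogether.

Earlier work mostly concerns reals given by sequences. Ruitenburg (1991) proved the fundamental theorem of algebra for them without choice. Scowcroft (1988) gave a transfer theorem for a class of $\forall\exists$ sentences of constructive real algebra. The decision procedure in Theorem 3.5 is close in spirit to his work, and our contribution there is the axiomatisation.

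In Section 2 we define LRC and interpret it in the reals. Section 3 treats the quotient reals and choice. Section 4 proves a tool from semialgebraic geometry, which Section 5 uses to treat the higher inductive reals.

## 2 Real closed rings

### 2.1 Setting

By HoTT we mean Martin-Löf type theory with univalent universes and propositional resizing. The connectives $\exists$ and $\vee$ are truncated, and choice axioms are stated for sets. We identify $\mathbb R_q$ with the set of limits in $\mathbb R_d$ of rational Cauchy approximations. Booij (2017) showed that the higher inductive reals are the least Cauchy complete subset of $\mathbb R_d$ containing $\mathbb Q$. Resizing lets us define that subset, and we take it as $\mathbb R_c$. Under countable choice $\mathbb R_q=\mathbb R_c=\mathbb R_d$.

**Remark 2.1.** This subset has the induction principle of the higher inductive type, with computation rules up to identity (compare Booij 2017). Given the data of an induction, let $G$ be the least subtype of the total space closed under the rational and limit operations. By double induction, using the four closeness rules, elements of $G$ whose projections are $\varepsilon$-close are themselves $\varepsilon$-close. Hence $G$ is a set and embeds in $\mathbb R_c$ with Cauchy complete image. The embedding is therefore onto, and its inverse is the required section.

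Our metatheory is classical, with enough inaccessible cardinals to model universes, and $\mathbb R$ denotes its reals. We use the theorem of Shulman (2019) that every Grothendieck $\infty$-topos models HoTT. For sheaves on an ordinary site, the sets of this model are the ordinary sheaves.

We use freely cell decomposition, triangulation, definable choice, Hardt triviality and the semialgebraic Tietze theorem (Bochnak, Coste and Roy 1998; van den Dries 1998). "Over $\mathbb Q$" means semialgebraic and definable without parameters. These theorems hold over the real algebraic numbers, so they preserve being over $\mathbb Q$.

### 2.2 The theory

**Definition 2.2 (Coherent sentence).** A coherent sentence has the form $\forall x\,(\varphi\to\psi)$, where $x$ is a tuple and $\varphi,\psi$ are built from atomic formulas by $\top,\bot,\wedge,\vee,\exists$. The atomic formulas compare terms, such as integer polynomials, using $=$, $\le$ or $<$.

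**Definition 2.3 (Local real closed ring).** The theory LRC has a symbol for each continuous function $\mathbb R^n\to\mathbb R$ over $\mathbb Q$. Its axioms are:

1. every identity between terms which is true in $\mathbb R$;
2. $x\le y\leftrightarrow\max(x,y)=y$ and $x<y\leftrightarrow\exists z,\ (y-x)z^2=1$;
3. $0=1\to\bot$ and $0<x\vee x<1$.

Real closed rings are due to Schwartz, and the presentation by identities is that of Tressl (2007). The axioms form a decidable set by Tarski's theorem.

**Lemma 2.4.** If a term $h$ vanishes at every common real zero of the terms $f_1,\dots,f_k$, then LRC proves $f_1=0\wedge\dots\wedge f_k=0\to h=0$.

*Proof.* The Łojasiewicz inequality (Bochnak, Coste and Roy 1998, §2.6) gives an odd $N$ and a continuous $q$ over $\mathbb Q$ with $h^N=q\sum|f_i|$. So $h=\sqrt[N]{q\sum|f_i|}$ is an axiom. ∎

**Lemma 2.5 (Normal form).** Every coherent sentence is effectively equivalent in LRC to one of the form
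$$\forall x,\quad f(x)=0\to\exists y,\ g(x,y)=0 ,$$
where $f,g$ are terms and $x,y$ are tuples.

*Proof.* We bring $\varphi$ and $\psi$ to the form $\exists y,\ g=0$. Axiom 2 handles atomic formulas. By Lemma 2.4, $f=0\wedge g=0$ is equivalent to $|f|+|g|=0$. Writing $t^+=\max(t,0)$, the formula $f=0\vee g=0$ is equivalent to
$$\exists t,\ t^+|f|+(1-t)^+|g|=0.$$
For one direction take $t=1$ or $t=0$. For the other use $0<t\vee t<1$ and Lemma 2.4. Finally, the existential variables of $\varphi$ become universal ones. ∎

For a sentence $\Phi$ in normal form we put
$$X=\{x\in\mathbb R^n: f(x)=0\},\qquad Y=\{(x,y)\in X\times\mathbb R^m: g(x,y)=0\}.$$
We write $Y_x$ for the fibre over $x$. A *selection* of $Y$ is a continuous map $s$ with $s(x)\in Y_x$ for all $x$.

### 2.3 Soundness

**Lemma 2.6.** In HoTT, $\mathbb R_q$, $\mathbb R_c$ and $\mathbb R_d$ satisfy each axiom of LRC.

*Proof.* The real algebraic numbers $\mathbb A$ form, constructively, a discrete real closed field with quantifier elimination (Cohen 2012; Cohen and Mahboubi 2012). So every first-order sentence true in $\mathbb R$ is provable for $\mathbb A$. Bisection embeds $\mathbb A$ in $\mathbb R_q$.

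Let $f$ be a function symbol. The Łojasiewicz inequality and the polynomial growth of continuous semialgebraic functions give integers $C,N$ with
$$|f(x)-f(x')|^N\le Ck^C|x-x'|\qquad(k\ge1,\ x,x'\in[-k,k]^n).$$
With this modulus, Bernstein approximation gives an explicit sequence of rational polynomials $p_k$ within $2^{-k}$ of $f$ on $\mathbb A^n\cap[-k,k]^n$.

In $\mathbb R_c$ or $\mathbb R_d$ put $f(x)=\lim p_k(x)$. A bound on $x$ gives a modulus of convergence, and the limit is unique, so the mere existence of a bound suffices. The resulting function is continuous and extends $f$ on $\mathbb A^n$. Axiom 1 follows by density. Axiom 2 uses $z=\sqrt{1/(y-x)}$, and axiom 3 follows from $0<1$ and cotransitivity.

If $x$ has rational approximations then so does $f(x)$: evaluate $p_k$ at a close enough approximation. Since $\mathbb R_q$ is also closed under inverses, it is a submodel. ∎

## 3 The quotient reals and countable choice

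### 3.1 Pivots

**Lemma 3.1.** HoTT proves Piv for $\mathbb R_q$.

*Proof.* Take rationals $u_i,v_i$ within $2^{-i}$ of $u,v$, and let $M_i=\max(|u_i|,|v_i|)$. Put $w_j=0$ if no $i\le j$ has $M_i\ge10\cdot2^{-i}$. Otherwise take the least such $i$, and put $w_j=u_j$ if $|u_i|\ge|v_i|$ and $w_j=v_j$ if not. Then $|w_k-w_j|\le12\cdot2^{-j}$ for $k\ge j$. Let $w$ be the limit.

The required properties are stable under double negation, so we may distinguish whether such an $i$ exists. If it does not, $u=v=w=0$. If it does, $w$ is one of $u,v$ and $|w|\ge0.9M_i$, while the other has absolute value at most $1.1M_i$. Since $(11/9)^2<2$, we get $u^2+v^2\le3w^2$. ∎

### 3.2 Lower semicontinuity

**Definition 3.2 (Refinement).** For $Y\subseteq X\times\mathbb R^m$ let
$$Y'=\{(x,y)\in Y:\ \operatorname{dist}(y,Y_{x'})\to0\text{ as }x'\to x\text{ in }X\},$$
where the distance to the empty set is infinite. We call $Y$ *lower semicontinuous* (lsc) at $x$ if $Y'_x=Y_x$. We write $Y^{(i)}$ for the iterated refinements.

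This is Glaeser refinement, as used for linear equations by Fefferman and Kollár (2013).

**Lemma 3.3.** Let $X\subseteq\mathbb R^n$ be closed and let $X,Y$ be semialgebraic. Then $Y^{(n+1)}$ is the largest lsc subset of $Y$.

*Proof.* Refinement is monotone, so every lsc subset of $Y$ lies in every $Y^{(i)}$. We show that $Y^{(i)}$ is lsc outside a closed semialgebraic set $Z_i$ of dimension at most $n-i$, starting from $Z_0=X$.

Let $Z_{i+1}$ be the closure of the set of points where the restriction of $Y^{(i+1)}$ to $Z_i$ is not lsc. That set is semialgebraic. It is covered by the boundaries in $Z_i$ of the sets $\{x\in Z_i: Y^{(i+1)}_x\cap B\ne\emptyset\}$, for $B$ a rational open ball. These countably many boundaries have smaller dimension than $Z_i$, and hence so does $Z_{i+1}$.

Outside $Z_i$ we have $Y^{(i+1)}=Y^{(i)}$. For $x\in Z_i\setminus Z_{i+1}$, a point of $Y^{(i+1)}_x$ is approached by the fibres over $Z_i$ by the choice of $Z_{i+1}$. It is approached by the other fibres by the definition of refinement. ∎

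### 3.3 Completeness

A *pivot cover* is a projection $\pi:E\to\mathbb R^n$ obtained from the identity by finitely many steps of the form
$$E\ \mapsto\ \{(e,w)\in E\times\mathbb R:\ (w-u(e))(w-v(e))=0,\ \ u(e)^2+v(e)^2\le3w^2\},$$
where $u,v$ are terms. The set $E$ is closed.

The next lemma is a finite version of the zero-dimensional selection theorem of Michael (1956). Finitely many pivots replace his infinite sequence of choices.

**Lemma 3.4.** Let $X$ be closed, and let $Y$ be lsc with nonempty fibres, both over $\mathbb Q$. There are a pivot cover $\pi$ and a continuous map $s$ over $\mathbb Q$, defined on $\pi^{-1}X$, with $s(e)\in Y_{\pi(e)}$.

*Proof.* We use induction on $\dim X$, the empty case being trivial. By Hardt triviality there is a closed $Z\subseteq X$ of smaller dimension such that $X\setminus Z$ is a finite disjoint union of relatively open sets $U_j$ with $Y|U_j\cong U_j\times F_j$. The induction hypothesis gives $\pi$, and $s$ on $\tilde Z=\pi^{-1}Z$. Put
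$$\tilde X=\pi^{-1}X,\qquad \tilde U=\tilde X\setminus\tilde Z,\qquad \delta(e)=\min(1,\operatorname{dist}(e,\tilde Z)).$$

Extend $s$ to a continuous $\bar s:\tilde X\to\mathbb R^m$ over $\mathbb Q$. Definable choice gives a possibly discontinuous $t$ on $\tilde U$ with
$$t(e)\in Y_{\pi(e)},\qquad |t(e)-\bar s(e)|<\operatorname{dist}(\bar s(e),Y_{\pi(e)})+\delta(e).$$
Since $Y$ is lsc, $t(e)\to s(z)$ whenever $e\to z\in\tilde Z$.

Partition $\tilde U$ into finitely many cells $C_l$ on which $t$ is continuous, each lying over one $U_j$. Let $r_l$ be a semialgebraic retraction onto $C_l$ of an open neighbourhood of $C_l$ in $\pi^{-1}U_j$. Let $t_l(e)$ be the point of $Y_{\pi(e)}$ with the same $F_j$-coordinate as $t(r_l(e))$. Then $t_l$ is continuous. Restrict it to the open neighbourhood $V_l$ of $C_l$ on which
$$|r_l(e)-e|<\delta(e)\quad\text{and}\quad|t_l(e)-t(r_l(e))|<\delta(e).$$
The $V_l$ cover $\tilde U$, and $t_l(e)\to s(z)$ whenever $e\in V_l$ tends to $z\in\tilde Z$.

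It remains to make this cover disjoint. Take terms $w_l\ge0$ which are positive in $\tilde X$ exactly on $V_l$. For each pair $l<l'$ in turn, take a pivot step with $(u,v)=(w_l,-w_{l'})$, and replace $w_l,w_{l'}$ by $w^+,(-w)^+$. This does not increase either function. It makes their product zero, and it leaves their sum positive wherever it was positive.

After all the steps, the open sets $\{w_l>0\}$ partition the preimage of $\tilde U$, and the $l$-th lies over $V_l$. Use $t_l$ on it, and use $s$ over $\tilde Z$. The limits established above show that the result is continuous. ∎

**Theorem 3.5.** For a coherent sentence $\Phi$ the following are equivalent.

- (a) HoTT proves $\Phi$ for $\mathbb R_q$.
- (b) HoTT with countable choice proves $\Phi$ for $\mathbb R_c$.
- (c) HoTT with dependent choice proves $\Phi$ for $\mathbb R_c$.
- (d) Every fibre of $Y^{(n+1)}$ over $X$ is nonempty.
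- (e) LRC + Piv proves $\Phi$.

These conditions are decidable.

*Proof.* By Lemmas 2.5 and 2.6 we may assume that $\Phi$ is in normal form. The implications (a)⇒(b)⇒(c) are immediate, and (e)⇒(a) follows from Lemmas 2.6 and 3.1. Condition (d) is a first-order sentence about $\mathbb R$, so Tarski's algorithm decides it.

(c)⇒(d). We may assume $X$ nonempty. As $X$ is a Polish space, there is an open continuous surjection $\xi:\mathbb N^{\mathbb N}\to X$. Sheaves on $\mathbb N^{\mathbb N}$ satisfy dependent choice, because every open cover of an open set has a disjoint open refinement. Their reals form the sheaf of continuous real functions (Fourman and Hyland 1979).

Applying $\Phi$ to $\xi$ gives an open cover of $\mathbb N^{\mathbb N}$ by sets $U$, with continuous $y_U$ such that $g(\xi,y_U)=0$ on $U$. The points $(\xi(a),y_U(a))$ form a subset of $Y$. It has nonempty fibres since $\xi$ is onto, and it is lsc since $\xi$ is open. Apply Lemma 3.3.

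(d)⇒(e). Apply Lemma 3.4 to $Y^{(n+1)}$ and extend $s$ to a tuple of terms. Now argue in LRC + Piv. Given $x$ with $f(x)=0$, repeated use of Piv gives a tuple $e$ above $x$ satisfying the conditions which define the cover. By axiom 2 these conditions are equations. Lemma 2.4 yields $g(x,s(e))=0$. ∎

For example, the set of complex roots of a monic polynomial is lsc in the coefficients. So the fundamental theorem of algebra follows from LRC + Piv in each degree, which recovers Ruitenburg's theorem for monic polynomials of that degree.

## 4 Semialgebraic selections

Without Piv we cannot pass to a cover, and we need the following tool instead.

**Theorem 4.1.** Let $X\subseteq\mathbb R^n$ be closed, and let $X$ and $K\subseteq X\times\mathbb R^m$ be semialgebraic. If $K$ has a selection, then it has a semialgebraic one.

Fefferman and Kollár (2013) treat affine fibres. Sokantika and Thamrongthanyalak (2017) treat fibres with convex components, and the cases $n=1$ and $m=1$. Having no published reference for the general case, we include a proof. It views a selection on a ball as a path of selections on shrinking spheres, and uses induction on the dimension of the sphere.

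In this section maps are continuous and $I=[0,1]$. Sets and maps are semialgebraic, except in approximation problems (Definition 4.4), where we say which ones are.

### 4.1 Lifting and approximation

**Definition 4.2 (Fibrant family).** Let $K\subseteq A\times S^n\times\mathbb R^m$. A *section over* $\alpha:P\to A$ is a map $s$ on $P\times S^n$ with $s(p,x)\in K_{\alpha(p),x}$. We call $K$ *fibrant over* $S\subseteq A$ if, for every $\alpha:P\times I\to S$, every section over $P\times0$ extends over $P\times I$.

For $K\subseteq A\times\mathbb R^j\times\mathbb R^m$ we define *germ-fibrant* in the same way, using germs of sections along $P\times0\subseteq P\times\mathbb R^j$.

**Lemma 4.3.** In either case, if $Q\subseteq P$ is closed, sections (or germs) also extend from $Q'=P\times0\cup Q\times I$ to $P'=P\times I$.

*Proof.* This is Strøm's argument. The set $Q'$ is a semialgebraic strong deformation retract of $P'$ (Delfs and Knebusch 1984). Let $H$ be the deformation, running from the retraction to the identity, and let $\phi:P'\to I$ vanish exactly on $Q'$. Put $H'(p,t)=H(p,\min(1,t/\phi(p)))$ off $Q'$, and $H'(p,t)=p$ on $Q'$. Pull the section back along the retraction, extend it over $\alpha\circ H'$, and evaluate at $t=\phi(p)$. ∎

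**Definition 4.4 (Approximation).** Let $M$ be locally compact, with $M$ and $L\subseteq M\times\mathbb R^m$ semialgebraic. Suppose given a selection $s$, a closed set $F\subseteq M$ and a map $\eta:M\to(0,\infty)$. None of these need be semialgebraic, but $s$ must be semialgebraic near each point of $F$. We say that $L$ *has approximation* if there is always a locally semialgebraic selection $s'$ with $s'=s$ on $F$ and $|s'-s|<\eta$.

**Lemma 4.5.** If $L$ has approximation over each member of a finite semialgebraic open cover $M_1,\dots,M_k$, then it has approximation over $M$.

*Proof.* Choose closed sets $C_i\subseteq M_i$ covering $M$. At step $i$, approximate on $M_i$ with error below both $\eta/k$ and the distance to $M\setminus M_i$. Keep the selection fixed on a closed neighbourhood of $F\cup C_1\cup\dots\cup C_{i-1}$ near whose points it is already semialgebraic. ∎

**Proposition 4.6.** For $K\subseteq A\times S^n\times\mathbb R^m$ there is a finite partition of $A$ such that for each piece $S$:

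1. $K$ is fibrant over $S$;
2. for every $\alpha:P\to S$ with $P$ locally compact, the pullback of $K$ to $P\times S^n$ has approximation.

We prove this by induction on $n$. It is trivial for $S^{-1}=\emptyset$.

### 4.2 From spheres to balls

**Lemma 4.7.** Assume Proposition 4.6 for $S^{j-1}$, where $j\ge0$, and let $K\subseteq\Omega\times\mathbb R^j\times\mathbb R^m$. There is a finite partition of $\Omega$, with a map $\rho>0$ on each piece $S$, such that:

1. $K$ is germ-fibrant over $S$;
2. for every $\alpha:P\to S$ with $P$ locally compact, the pullback of $K$ has approximation over $\{(p,v):|v|<\rho(\alpha(p))\}$.

*Proof.* Let $T=[0,1]\times(\mathbb R^m\cup\{\infty\})\times[0,\infty]$, a compact set with coordinates $(r,c,e)$. Put
$$T^+=(0,1]\times\mathbb R^m\times(0,\infty),\qquad T^0_\omega=\{0\}\times K_{\omega,0}\times\{0\}.$$
We use two families on the sphere $S^{j-1}$, with parameters in $\Omega\times(0,1]$ and $\Omega\times T^+$ respectively:
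$$K^{\rm link}_{(\omega,r),\theta}=K_{\omega,r\theta},\qquad K^{\rm ball}_{(\omega,r,c,e),\theta}=\{y\in K_{\omega,r\theta}:|y-c|<e\}.$$
Apply Proposition 4.6 to both. We then partition $\Omega$ so that the following hold over each piece $S$.

- There is $\rho:S\to(0,1)$ such that $\{(\omega,r):0<r<\rho(\omega)\}$ lies in one piece for $K^{\rm link}$.
- There are a finite complex $\Delta$ and homeomorphisms $h_\omega:|\Delta|\to T$, jointly continuous and semialgebraic. In barycentric coordinates they satisfy $r(h_\omega(z))=\sum_\nu z_\nu\lambda_\nu(\omega)$. Each $\lambda_\nu$ is identically zero or everywhere greater than $\rho$.
- The preimages under $h_\omega$ of $T^+$, of $T^0_\omega$, and of the fibres at $\omega$ of the pieces for $K^{\rm ball}$ are unions of open simplices which do not depend on $\omega$.

The first item comes from cell decomposition. For a single $\omega$, the map $h_\omega$ is given by the triangulation theorem for semialgebraic functions, which holds over every real closed field (Coste 2000, Chapter 4). By logical compactness and definable choice it can be taken semialgebraic in $\omega$. After a further partition it is jointly continuous (van den Dries 1998, Chapter 6, §2) and each $\lambda_\nu$ has constant sign. Finally we decrease $\rho$.

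*Step 1: lifting within pieces.* Let $\gamma:P\times I\to S\times T^+$ satisfy $r<\rho(\omega)$, and suppose each track $\gamma(p\times I)$ lies in one piece for $K^{\rm ball}$, which may depend on $p$. We claim that sections of $K^{\rm ball}$ extend from $P\times0\cup Q\times I$ for every closed $Q$.

Choose closed sets $Q=P_0\subseteq\dots\subseteq P_N=P$ such that the tracks over each $D_i=P_i\setminus P_{i-1}$ lie in a single piece. Suppose the section is defined over $P\times0\cup P_{i-1}\times I$. Extend it to a section $q$ of $K^{\rm link}$ over $P\times I$. The condition $|y-c|<e$ is open and $I\times S^{j-1}$ is compact. So $q$ is a section of $K^{\rm ball}$ over $C\times I$ for some closed neighbourhood $C$ of $P_{i-1}$.

By Lemma 4.3, the restriction of $q$ to $D_i\times0\cup(D_i\cap C)\times I$ extends over $D_i\times I$ as a section of $K^{\rm ball}$. This extension equals $q$ near $P_{i-1}\times I$, so it joins continuously with the given section. The claim follows by induction. This use of openness follows the microfibration arguments of Weiss (2005).

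*Step 2: proof of (1).* Let $\alpha:P\times I\to S$, and let $s$ be a germ over $P\times0$. Choose a map $\delta$ with $0<\delta(p)\le\min_t\rho(\alpha(p,t))$ such that $s$ is defined for $|v|<\delta(p)$. For $0\le r<\delta(p)$ put
$$\tau(p,r)=\Big(r,\ s(p,0),\ r+\max_{|v|\le r}|s(p,v)-s(p,0)|\Big),\qquad z=h_{\alpha(p,0)}^{-1}(\tau(p,r)).$$

For vertices with $\lambda_\nu>0$, let $z^t_\nu=z_\nu\lambda_\nu(\alpha(p,0))/\lambda_\nu(\alpha(p,t))$. These numbers have sum less than $1$ for every $t$, since $r<\rho<\lambda_\nu$. Rescale the other coordinates of $z$ by a common positive factor to make the total $1$. The resulting point $z^t$ lies in the same open simplex as $z$, and $\tau(p,r,t)=h_{\alpha(p,t)}(z^t)$ still has first coordinate $r$.

On the parameter set $\{(p,r):0<r<\delta(p)\}$, Step 1 extends $s(p,r\theta)$ to a section $q(p,r,t,\theta)$ of $K^{\rm ball}$ over $(\alpha,\tau)$. Define the new germ at $v=r\theta$ to be $q$. At $v=0$ define it to be the $c$-coordinate of $\tau(p,0,t)\in T^0_{\alpha(p,t)}$. It is continuous at $v=0$ because $|q-c|<e$, the map $\tau$ is continuous, and $e=0$ when $r=0$.

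*Step 3: a contraction.* Let $W^0\subseteq W\subseteq|\Delta|$ correspond to $T^0_\omega\subseteq T^0_\omega\cup T^+$. The set $W^0$ is closed in $W$. There is a retraction $R$ onto $W^0$ of a neighbourhood of $W^0$ in $W$, such that $R(z)$ lies in the closure of the open simplex containing $z$ (Delfs and Knebusch 1984). Explicitly, write $z=\sum z_\sigma b_\sigma$ in the barycentric subdivision, multiply each nonzero $z_\sigma$ by
$$\sum_{\sigma'\ge\sigma,\ \sigma'\subseteq W^0}z_{\sigma'}\Big/\sum_{\sigma'\ge\sigma,\ \sigma'\subseteq W}z_{\sigma'},$$
and normalise.

For $\tau=h_\omega(z)$ and $u\in I$ put $\tau[u]=h_\omega(uz+(1-u)R(z))$. This path is constant if $\tau\in T^0_\omega$. In general $\tau[0]\in T^0_\omega$, and the first coordinate of $\tau[u]$ is $u$ times that of $\tau$. If $\tau\in T^+$, the path stays in one piece for $u>0$.

*Step 4: proof of (2).* Let $s,F,\eta$ be given. Over $v\ne0$ we have approximation by the hypothesis on $K^{\rm link}$. Apply it with error below $\min(\eta/2,|v|)$, fixing a small closed neighbourhood of $F$. We may thus assume that $s$ is locally semialgebraic off a closed set $D\times0$ disjoint from $F$.

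Take a locally finite partition of unity $(\phi_i)$ on $P$ by semialgebraic functions with small compact supports. Let $J$ be the set of indices whose support meets $D$, and pick $p_i$ in each such support. For small $\delta_i>0$ put
$$\delta=\sum_{i\in J}\delta_i\phi_i,\qquad c=\sum_{i\in J}\phi_i\,s(p_i,0)+\sum_{i\notin J}\phi_i\,s(\cdot,0),$$
$$\tau(p)=\Big(\delta(p),\ c(p),\ \delta(p)+\max_\theta|s(p,\delta(p)\theta)-c(p)|\Big),$$
an empty maximum being $0$. Since $\delta>0$ on $D$, the maps $\tau$ and $s(p,\delta(p)\theta)$ are locally semialgebraic. Where $\delta(p)=0$ we have $\tau(p)=(0,s(p,0),0)$.

The contraction is continuous and is constant on $T^0$. So, with the supports and the $\delta_i$ small enough, we can arrange that:

- $\delta(p)<\rho(\alpha(p))$, and the ball $p\times\{|v|\le\delta(p)\}$ misses $F$ when $\delta(p)>0$;
- $\tau(p)[u]=(u\delta(p),c(p,u),e(p,u))$ is defined;
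- for all $u$ and all $|v|\le\delta(p)$,
$$e(p,u)+|c(p,u)-s(p,v)|<\eta(p,v)/2. \tag{$*$}$$

Let $P^+=\{\delta>0\}$. We extend the section $s(p,\delta(p)\theta)$ of $K^{\rm ball}$, given at $u=1$, to a section $q(p,u,\theta)$ over $\tau(p)[u]$ for $(p,u)\in P^+\times(0,1]$. Exhaust $P$ by increasing compact semialgebraic sets $P_k$ whose interiors cover it. At stage $k$, apply Step 1 on $(P_k\cap P^+)\times(0,1]$ to the homotopy $\tau(p)[1-t+tu]$. Do so relative to the closed set where $u=1$ or $p\in P_{k-1}$, on which the lift is already known. Then evaluate at $t=1$.

Now define
$$s'(p,u\delta(p)\theta)=q(p,u,\theta),\qquad s'(p,0)=c(p,0),\qquad s'(p,v)=s(p,v)\ \text{ for }|v|\ge\delta(p).$$
These clauses agree where they overlap. Continuity at $v=0$ follows from $|q-c(p,u)|<e(p,u)$: we have $e(p,0)=0$, and where $\delta(p)=0$ the whole path $\tau(p)[u]$ equals $(0,s(p,0),0)$.

The map $s'$ is semialgebraic on $\{p\in P_k,\ |v|\le\delta(p)\}$, and $s$ is semialgebraic near every point with $|v|\ge\delta(p)$. So $s'$ is a locally semialgebraic selection. It equals $s$ on $F$, and $(*)$ bounds the error. ∎

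### 4.3 Gluing

*Proof of Proposition 4.6.* For fixed $n$ we use a second induction on $\dim A$. We may therefore assume that $A$ is open in some $\mathbb R^l$, and we may discard closed subsets of $A$ of smaller dimension.

A *tube* is an open embedding $\Omega\times\mathbb R^j\to A\times S^n$ over $A$, where $\Omega$ is open in $A\times\mathbb R^{n-j}$. Its *core* is the image of $\Omega\times0$. It is *good* if the pullback of $K$ satisfies the conclusions of Lemma 4.7 over all of $\Omega$.

Let $Z\subseteq A\times S^n$ be closed. Decompose it into cells lying in affine charts, and shrink $A$ so that all remaining cells have open projection to $A$. Up to a permutation of coordinates, each is then the graph of a map $\psi$ on an open set $\Omega$. So it is the core of the tube $(a,u,v)\mapsto(a,u,\psi(a,u)+v)$. Partition each $\Omega$ by Lemma 4.7, and take the interiors in $Z$ of the resulting graphs. These are disjoint cores of good tubes, open in $Z$, and their complement in $Z$ has smaller dimension.

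Repeating this from $Z=A\times S^n$ gives closed sets
$$\emptyset=Z_0\subseteq\dots\subseteq Z_N=A\times S^n$$
such that each $Z_i\setminus Z_{i-1}$ is the core of a good tube. By Hardt triviality, partition $A$ into pieces $S$ over which this filtration is a product $S\times F_i$.

The good tubes, restricted to radius $\rho$, pull back to a finite open cover of $P\times S^n$. So (2) follows from Lemmas 4.5 and 4.7.

For (1), let $\alpha:P\times I\to S$ and a section $s_0$ at time $0$ be given. Let $Z_i^*\cong P\times F_i\times I$ be the pullback of $Z_i$. Suppose a section $s$ is defined on an open neighbourhood $O$ of $Z^*_{i-1}$ and agrees with $s_0$ at time $0$. Choose a closed neighbourhood $Q$ of $P\times F_{i-1}$ in $P\times F_i$ with $Q\times I\subseteq O$, and put $P'=P\times(F_i\setminus F_{i-1})$.

In the $i$-th tube, $s_0$ and $s$ define a germ over $P'\times0\cup(Q\cap P')\times I$. Extend it to a germ $s'$ over $P'\times I$, represented so that it agrees with $s_0$ at time $0$. Then $s$ and $s'$ agree on an open set $G$ containing $(\operatorname{int}Q\cap P')\times I$.

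The closed sets $Z^*_{i-1}$ and $Z_i^*\setminus(\operatorname{int}Q\times I)$ are disjoint. Separate them by disjoint open sets $O_1,O_2$ inside the domains of $s,s'$. Using $s$ on $O_1\cup G$ and $s'$ on $O_2\cup G$ gives a section near $Z_i^*$. At $i=N$ the section is global. ∎

*Proof of Theorem 4.1.* Replacing $\mathbb R^m$ by an open ball, we may assume that the given selection $s$ is bounded. Extend it to a bounded continuous map on $\mathbb R^n$. Then $s/(1+|x|^2)$ extends continuously to $S^n$. It is a selection of the set with fibre $K_x/(1+|x|^2)$ over $x\in X$ and fibre $\mathbb R^m$ elsewhere. Proposition 4.6, with $A$ a point, gives a locally semialgebraic selection of this set, which is semialgebraic by compactness. Restrict it to $X$ and rescale. ∎

## 5 The higher inductive reals

### 5.1 A sheaf model

We need a model in which a variable point of $X$ belongs to $\mathbb R_c^n$. Like Lubarsky (2007), we use a convergent series whose terms can be given digits only finitely many terms at a time.

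**Lemma 5.1.** If HoTT proves $\Phi$ for $\mathbb R_c$ or for $\mathbb R_d$, then $Y$ has a selection near every $x_0\in X$.

*Proof.* Let $B$ be the compact space of sequences $b=(b_k)_{k\ge1}$ in $[-1,1]^n$ such that
$$\xi(b)=x_0+\sum_k2^{-k}b_k$$
lies in $X$. An *expansion* of a point of $[-1,1]^n$ writes each coordinate as $\sum_{i\ge1}d_i2^{-i}$ with $d_i=\pm1$.

Our site consists of the compact metrisable spaces $V$ over $B$. Let $V[N]$ be the space of points of $V$ together with expansions of $b_1,\dots,b_N$. It is compact and maps onto $V$. A sieve covers $V$ if, for some $N$, every point of $V[N]$ has a compact neighbourhood $W$ such that $W\to V$ is in the sieve.

This condition is stable under pullback and under increasing $N$. For transitivity, finitely many $W$ suffice, so one $N'\ge N$ serves for all of them, and the preimage of each $W$ in $V[N']$ maps to $W[N']$. We thus have a Grothendieck topology.

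We claim that the Dedekind reals over $V$ are the continuous functions on $V$, with pointwise operations. A continuous function defines a cut because open covers give covering sieves.

Conversely, let $y$ be a Dedekind real over $V$. A one-point space has only the maximal covering sieve, so $y$ has a value $y(v)\in\mathbb R$ at each point. For rationals $q<r$, locatedness and the compactness of $V[N]$ show that $V$ is a union of two closed sets, on which $y(v)>q$ and $y(v)<r$ respectively. Hence the values are continuous in $v$.

If all values exceed $q$, choose a rational $r>q$ below their minimum. The alternative $y<r$ then holds only on the empty space, so $q<y$ holds over $V$. The same applies to upper bounds. So the values determine $y$, which proves the claim.

Each $b_k$ belongs to $\mathbb R_q^n$, because over the cover $B[k]$ it has locally constant digits. The constant $x_0$ also belongs to $\mathbb R_q^n$. By Cauchy completeness $\xi\in\mathbb R_c^n$, and $f(\xi)=0$. So $\Phi$ gives a covering sieve of $B$ on whose members $g(\xi,y)=0$ has continuous solutions.

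Let $N$ witness that this sieve covers. Fix a point of $B[N]$ above $b=0$, with a neighbourhood $W$ carrying a solution $y$. Send $x\in X$ near $x_0$ to the point with the same $N$ expansions, with $b_{N+1}=2^{N+1}(x-x_0)$, and with all other $b_k=0$. This map is continuous, lands in $W$, and satisfies $\xi=x$. Its composite with $y$ is the required selection. ∎

### 5.2 Completeness

**Theorem 5.2.** For a coherent sentence $\Phi$ the following are equivalent.

- (a) HoTT proves $\Phi$ for $\mathbb R_c$.
- (b) HoTT proves $\Phi$ for $\mathbb R_d$.
- (c) $Y$ has a selection near every point of $X$.
- (d) LRC proves $\Phi$.

*Proof.* Given Lemmas 2.5, 2.6 and 5.1, only (c)⇒(d) remains.

Every open cover of $X\subseteq\mathbb R^n$ is refined by a union of $n+1$ families, each consisting of pairwise disjoint open sets. So there are open sets $U_0,\dots,U_n$ covering $X$, with selections $y_i$ on $U_i$. On $U_i$ put
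$$w_i=\frac{\min(1,\operatorname{dist}(x,X\setminus U_i))}{1+|y_i|},\qquad z_i=w_iy_i .$$
Extend these maps by zero, and divide them all by $\sum w_i$. They form a continuous solution on $X$ of the semialgebraic system
$$\sum_i w_i=1,\qquad w_i>0\ \Rightarrow\ g(x,z_i/w_i)=0 .$$
By Theorem 4.1 there is a continuous semialgebraic solution. Being one is a first-order condition on the parameters defining it, so these can be taken algebraic. Extend the resulting $w_i,z_i$ to terms.

Now argue in LRC and assume $f(x)=0$. Apply axiom 3 to each $(n+1)w_i(x)$. If all of them are less than $1$, axiom 2 gives equations with no real solution in $X$, and Lemma 2.4 yields $0=1$. Otherwise $(n+1)w_i(x)c^2=1$ for some $i$ and $c$. Lemma 2.4 then gives $g(x,y)=0$ for $y=(n+1)c^2z_i(x)$. ∎

In particular Piv is not provable for $\mathbb R_c$. A selection would have no zero on a small circle around the origin, yet it would be positive at $(\varepsilon,0)$ and negative at $(-\varepsilon,0)$.

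### 5.3 Undecidability

**Theorem 5.3.** No algorithm decides, given an integer polynomial $g$, whether HoTT proves
$$\forall x:\mathbb R_c^3,\ \exists y,\ g(x,y)=0 .$$
This remains so for a computable family of such sentences which are all provable with countable choice.

*Proof.* By the Novikov–Boone theorem there is a finite complex $G$ for which it is undecidable whether an edge loop is null-homotopic. This is the classical source of undecidable extension problems (see Čadek et al. 2014). Realise $G$ in a standard simplex, and let $C=\{ty:t\ge0,\ y\in G\}$ be its cone.

Parametrise a given loop $\gamma$ by the boundary of $[-1,1]^2$, piecewise linearly with rational breakpoints. Let $\Gamma:\mathbb R^2\to C$ be its positively homogeneous extension. Let $K$ be the set of $(x,y)\in\mathbb R^3\times C$ such that
$$\sum_i y_i=\|x\|_\infty\quad\text{and}\quad\big(\,|x_3|\ge\max(|x_1|,|x_2|)\ \text{ or }\ y=\Gamma(x_1,x_2)\,\big).$$

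Suppose $K$ has a selection near $0$. After rescaling, it maps the surface of a small cube to $G$ and equals $\gamma$ along the side faces. Its restriction to the top face is then a null-homotopy. Conversely, a null-homotopy placed on the top and bottom faces extends homogeneously to a global selection.

The set $K$ is a finite union of closed rational polyhedra, so we can compute a description $\bigcup_j\bigcap_i\{p_{ij}\ge0\}$ with integer coefficients. Put
$$g(x,y,t)=\sum_{i,j}(t_{ij}^4-p_{ij}^2)^2+\prod_j\sum_i(t_{ij}^2-p_{ij})^2 .$$
Then $g=0$ exactly when $(x,y)\in K$ and $t_{ij}^2=|p_{ij}|$ for all $i,j$. The choice $t_{ij}=\sqrt{|p_{ij}|}$ is continuous. By Theorem 5.2, HoTT proves $\forall x\,\exists y\,t,\ g=0$ if and only if $\gamma$ is null-homotopic.

Finally, consider the subset of $K$ in which $y=\Gamma(x_1,x_2)$ whenever $|x_3|\le\max(|x_1|,|x_2|)$. Its fibres are nonempty. It is lsc at $0$ because the fibres shrink to $0$, and elsewhere by rescaling in the cone. Adjoining the continuous $t_{ij}$ preserves both properties. By Lemma 3.3 and Theorem 3.5, the sentence is provable with countable choice for every $\gamma$. ∎

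## 6 Conclusion

The coherent algebra of the higher inductive Cauchy reals is that of local real closed rings, and it is undecidable. The quotient reals satisfy exactly one further axiom, the pivot axiom. That axiom also accounts for all of dependent choice, and it restores decidability.

These results concern coherent sentences only. For instance $\neg(x<y)\to y\le x$ holds for all three kinds of reals but does not follow from LRC. The proofs have not been formalised in a proof assistant.
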